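\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\rA}{\mathscr{A}}
\newcommand{\Hb}{\mathbf{H}_{b}}
\newcommand{\Hreg}{\mathbf{H}_{\mathrm{reg}}}
\newcommand{\Hsym}{\mathbf{H}_{\mathrm{sym}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslim}{ess\,lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Well-Posedness of Non-Linear Langevin Equations with Arbitrarily Singular Friction Driven by L\'evy Noise}
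\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional equation $\di V_t=b(V_t)\,\di t+\di Z_t$, where $Z$ is a L\'evy process without a Gaussian component and $b$ has an isolated singularity of arbitrary strength and form. For a wide class of noises, which contains all stable processes with jumps of both signs, we prove that the singularity is removable: from every non-singular initial value, and for almost every path of $Z$, there is exactly one global solution. No boundary condition is needed, and all regularizations converge to this solution. For the friction $b(v)=-\kappa|v|^\beta\sgn v$ we prove the same for every initial value, every $\beta<0$ and every symmetric noise, which answers a question of Kulik and Pavlyukevich. We also give an exact criterion for the particle to stick and, for symmetric stable noise, determine exactly when the solution is a classical one.
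\end{abstract}

\textbf{Keywords:} L\'evy process; Langevin equation; singular drift; supercritical drift; path-by-path uniqueness; extremal solutions; creeping; sticky point.

\textbf{AMS MSC 2020:} Primary 60H10; Secondary 60G51, 60G52, 60J50, 70F40.

\section{Introduction and motivation}

Consider a particle on the line which is slowed down by a power-law friction and shaken by a L\'evy process $Z$. Its position and velocity obey the non-linear Langevin equation
\begin{equation}\label{langevin}
\di X_t=V_t\,\di t,\qquad \di V_t=-\kappa|V_t|^\beta\sgn V_t\,\di t+\di Z_t,\qquad \kappa>0.
\end{equation}
For $\beta\geq0$ the drift is monotone, so two solutions cannot move apart. For $\beta<0$ it is neither monotone nor bounded, and the unperturbed particle stops in finite time under an infinite force. A noise with infinitely many small jumps then keeps kicking the velocity out of the singular point while the friction keeps throwing it back. It is not clear that \eqref{langevin} defines any motion at all.

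The scaling limits of $X$ are well studied. For symmetric $\alpha$-stable noise, \cite{EG15} obtained a Gaussian limit when $\alpha+2\beta>4$. \cite{KP19} discovered a non-Gaussian limit for $\alpha+2\beta<4$ and general symmetric noise, and \cite{ZLW26} treated the boundary case for stable noise with $\alpha>1$. For $\beta<0$, however, Kulik and Pavlyukevich had to delete the small jumps of $Z$. They stated existence and uniqueness for \eqref{langevin} with $\beta<0$ and arbitrary symmetric noise as an open question, and suggested that in the stable case the scaling condition $\alpha+\beta>1$ is crucial.

This condition is indeed the natural limit of the methods which treat the drift in
\begin{equation}\label{sde}
\di V_t=b(V_t)\,\di t+\di Z_t,\qquad V_0=v_0,
\end{equation}
as a perturbation of the noise. For symmetric stable $Z$ with $\alpha\in(1,2)$, weak well-posedness was proved by \cite{Por94} for $L^p$-drifts, which covers $\alpha+\beta>1$, and by \cite{CW16} for the Kato class. Strong solutions were constructed by \cite{BP15} and \cite{MW24} under Kato-type conditions, and by \cite{ABM20} for drifts of Besov--H\"older regularity greater than $(1-\alpha)/2$. \cite{Pri18} proved path-by-path uniqueness for H\"older drifts of order greater than $1-\alpha/2$. In dimension $d\geq2$, \cite{KY26} construct weak solutions for small critical drifts, and show that a strong critical attraction destroys the existence of classical solutions.

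In the present paper we use no comparison between the sizes of drift and noise. We let $b$ be locally Lipschitz outside the origin and assume \emph{nothing} about its behaviour near the origin. It may be non-integrable, grow like $\ex^{1/|v|}$, or oscillate with unbounded amplitude. For Brownian noise such singular points fall into many types, see \cite{CE05}. Moreover, the equation outside the point does not in general determine whether a diffusion is absorbed, reflected, delayed or skewed there.

For jump noise the answer turns out to be much simpler. If the small jumps of the two signs have infinite, comparable and doubling intensities, then \emph{the equation outside the origin alone determines the solution} for almost every path of the noise (Theorem \ref{t:main}). The only possible exception is a start exactly at a repelling origin, and such an origin is never reached from elsewhere. For the friction in \eqref{langevin}, uniqueness holds with no exception, for all $\beta<0$ and all symmetric L\'evy measures (Theorem \ref{t:sym}). Thus the line $\alpha+\beta=1$ is not a threshold for well-posedness. It is the threshold below which the particle spends a positive time at rest (Theorem \ref{t:phase}).

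The proof starts from two classical devices: the comparison of extremal solutions through their laws, cf.\ \cite{TTW74}, and a change of variables which removes the drift, as in \cite{Zvo74}. Its core is a flux identity in which the drift does not appear. This identity shows that, apart from atoms at the origin, two distinct extremal solutions would have to creep out of the origin in opposite directions. We then prove that a jump kernel cannot support both fluxes. This is a relative of the fact that a L\'evy process without a Gaussian component cannot creep both upwards and downwards, see \cite{Mil73,Vig02}. In the absence of drift, related properties of excursions were studied by \cite{Yan10}, and \cite{IP23} constructed skew stable processes by adding extra jumps from the origin.

Section \ref{s2} contains the definitions and the main results. In Section \ref{s3} we construct the extremal solutions and derive the flux identity. Theorems \ref{t:main}, \ref{t:sym} and \ref{t:phase} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Two technical estimates are given in the Appendix.

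\section{Main results}\label{s2}

\subsection{Notation and preliminaries}

Everywhere below, $Z$ is a L\'evy process with L\'evy measure $\mu$, an arbitrary linear drift and no Gaussian component. We work with its augmented natural filtration. The letters $c,C$ denote positive constants which may vary, and $\asymp$ denotes a two-sided bound with such constants. For $r>0$ put
\begin{gather*}
T(r)=\mu((r,\infty)),\qquad T(-r)=\mu((-\infty,-r)),\qquad \Theta(r)=T(r)+T(-r),\\
\Psi(r)=\int\Big(1\wedge\frac{z^2}{r^2}\Big)\,\mu(\di z).
\end{gather*}
The function $\Psi$ is continuous and non-increasing, $\Theta\leq\Psi$, and $r^2\Psi(r)\downarrow0$ as $r\downarrow0$. We use the following assumptions.
\begin{description}
\item[$\Hb$] The function $b$ is locally Lipschitz on $\bR\setminus\{0\}$, and $b(v)\sgn v\leq C|v|$ for $|v|\geq1$.
\item[$\Hreg$] $\mu(\bR)=\infty$, and $\Theta(r)\leq C\min\{T(2r),T(-2r)\}$ for all small $r>0$.
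\item[$\Hsym$] The process $Z$ is symmetric.
\end{description}
Assumption $\Hreg$ requires neither symmetry nor a density. It holds for stable and tempered stable processes of any index $\alpha\in(0,2)$ with jumps of both signs, and for variance gamma processes.

\begin{defn}\label{d:sol}
Let $\omega$ be a c\`adl\`ag path with $\omega_0=0$. A c\`adl\`ag path $v$ is a \emph{solution} to \eqref{sde} driven by $\omega$ if $k=v-\omega$ is continuous and
\[
k_t-k_s=\int_s^tb(v_r)\,\di r\qquad\text{whenever } s<t \text{ and }\inf_{s<r<t}|v_r|>0.
\]
It is a \emph{classical} solution if, with $b(0):=0$, we have $\int_0^t|b(v_s)|\,\di s<\infty$ and $v_t=v_0+\int_0^tb(v_s)\,\di s+\omega_t$ for all $t$. We say that \emph{uniqueness holds from $v_0$} if, for almost every path of $Z$, there is exactly one solution with initial value $v_0$.
\end{defn}

Nothing is prescribed at the origin, except that $v$ has no jumps other than those of the noise. The definition admits classical solutions for any value of $b(0)$, solutions with a continuous principal-value drift, and solutions with local time terms. It does not require adaptedness. Uniqueness in our sense therefore implies pathwise uniqueness and uniqueness in law in each of these classes. Existence is a deterministic fact.

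\begin{thm}\label{t:det}
Assume $\Hb$, and let $\omega$ be c\`adl\`ag with $\omega_0=0$.
\begin{itemize}
\item[(i)] For each $x\in\bR$ there are a smallest solution $\un v(x,\omega)$ and a largest solution $\ov v(x,\omega)$ with initial value $x$. Both have the flow property. Their values at time $t$ are measurable functions of $(x,\omega|_{[0,t]})$ and are non-decreasing in $x$. Moreover, $\ov v_t$ is right-continuous and $\un v_t$ is left-continuous in $x$.
\item[(ii)] Let $b_n$ satisfy $\Hb$ with a common constant $C$, let $b_n\to b$ locally uniformly on $\bR\setminus\{0\}$, and let $\omega^n\to\omega$ locally uniformly. If $v^n$ is a solution for $(b_n,\omega^n)$ and $v^n_0\to x$, then a subsequence of $\{v^n\}$ converges locally uniformly to a solution for $(b,\omega)$ with initial value $x$.
\end{itemize}
\end{thm}

Consequently $\ov V(x)=\ov v(x,Z)$ and $\un V(x)=\un v(x,Z)$ are adapted strong Markov processes. We define the time of reaching the origin by
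\[
\tau_n(x)=\inf\{t\geq0\colon|\ov V_t(x)|\leq1/n\},\qquad \tau(x)=\lim_{n\to\infty}\tau_n(x).
\]

\subsection{An arbitrary isolated singularity}

\begin{thm}\label{t:main}
Assume $\Hb$ and $\Hreg$. Then uniqueness holds from every $v_0\neq0$. Moreover, exactly one of the following alternatives takes place:
\begin{itemize}
\item[(a)] uniqueness holds from $v_0=0$ as well;
\item[(b)] the origin is repelling: $\tau(x)=\infty$ a.s.\ for each $x\neq0$, and a.s.\ $\un V_t(0)<0<\ov V_t(0)$ for all sufficiently small $t>0$.
\end{itemize}
If $vb(v)\leq0$ near the origin, then (a) takes place.
\end{thm}

Alternative (b) does occur. \cite{TTW74} showed that uniqueness from $0$ fails for symmetric $\alpha$-stable noise when $b(v)=|v|^\beta\sgn v$ near the origin and $0<\beta<1-\alpha$. By Theorem \ref{t:main}, this is the only mechanism by which an isolated singularity can produce non-uniqueness.

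\begin{exam}
Let $b=0$, and let $Z$ be a Brownian motion, or a centred stable process with $\alpha>1$ and no negative jumps. Then the reflection of $v_0+Z$ at the origin is a second solution from $v_0>0$. If $Z$ is a compound Poisson process and $b(v)=|v|^{1/2}$, then with positive probability a solution from $v_0<0$ reaches the origin before the first jump, and it may then either wait there or go on. Thus Theorem \ref{t:main} fails for Gaussian, one-sided and finite-activity noise. We do not claim that the doubling property in $\Hreg$ is necessary.
\end{exam}

\subsection{Singular friction and arbitrary symmetric noise}

For the Langevin equation no regularity of $\mu$ is needed. The next theorem answers the question in \citet[Section 2.1]{KP19}.

\begin{thm}\label{t:sym}
Assume $\Hsym$, and let $b(v)=-\kappa|v|^\beta\sgn v$ with arbitrary $\kappa>0$ and $\beta<0$. Then uniqueness holds from every $v_0\in\bR$.
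\end{thm}

Together with Theorem \ref{t:det}(ii), uniqueness immediately shows that the solution is the limit of all regularized models.

\begin{cor}\label{c:stab}
Let uniqueness hold from $v_0$, as in Theorems \ref{t:main} and \ref{t:sym}, and let $V$ be the solution. Let $b_n$ be as in Theorem \ref{t:det}(ii), let $v_0^n\to v_0$, and let $Z^n\to Z$ locally uniformly a.s. Then any solutions $V^n$ for $(b_n,Z^n,v^n_0)$ converge to $V$ locally uniformly a.s.
\end{cor}

Next we describe the behaviour of $V$ at the origin. Put
\[
K(r)=\int_{|z|\leq1}(|z|-r)_+\,\mu(\di z),\qquad r\geq0.
\]

\begin{thm}\label{t:phase}
Let the conditions of Theorem \ref{t:sym} hold.
\begin{itemize}
\item[(i)] If $\int_{|z|\leq1}|z|^{1-\beta}\mu(\di z)=\infty$, then a.s.\ $V$ spends zero time at the origin. If this integral is finite and $v_0=0$, then
\[
\lim_{t\downarrow0}\frac1t\int_0^t\P(V_s=0)\,\di s=1.
\]
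\item[(ii)] If $K(0)<\infty$, or if $\liminf_{r\downarrow0}r^{-\beta}K(r)>\kappa$, then $V$ is a.s.\ a classical solution.
\item[(iii)] If $K(0)=\infty$, $K(r)\leq\kappa r^\beta$ for all small $r$, and $v_0=0$, then a.s.\ $\int_0^t|b(V_s)|\,\di s=\infty$ for all $t>0$. In particular, there is no classical solution.
\end{itemize}
\end{thm}

Parts (ii) and (iii) leave out some measures for which $r^{-\beta}K(r)$ approaches or oscillates around $\kappa$. For stable noise they are exhaustive.

\begin{exam}
Let $\mu(\di z)=c|z|^{-1-\alpha}\di z$ and $\beta<0$. The particle sticks if and only if $\alpha+\beta<1$. We have $K(0)<\infty$ for $\alpha<1$, and $K(r)\sim2c\ln(1/r)$ for $\alpha=1$. For $\alpha>1$,
\[
r^{\alpha-1}K(r)\uparrow\kappa_*:=\frac{2c}{\alpha(\alpha-1)},\qquad r\downarrow0.
\]
Hence a classical solution from $v_0=0$ exists exactly in three cases: $\alpha<1$; $\alpha+\beta>1$; $\alpha+\beta=1$ and $\kappa<\kappa_*$. In all other cases the drift integral diverges absolutely, and the equation is nevertheless well posed.
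\end{exam}

Finally, the limit theorem of Kulik and Pavlyukevich now applies to the untruncated equation. Put $F(v)=|v|^{2-\beta}\sgn v/(2-\beta)$.

\begin{cor}
Assume $\Hsym$ and $\beta<0$. Let $V^\e$ be the solution with $\kappa=1/\e$, and let $X^\e_t=x_0+\e^{-1}\int_0^tV^\e_s\,\di s$. As $\e\to0$, the finite-dimensional distributions of $(X^\e_t)_{t>0}$ converge to those of $x_0+F(v_0)+\sum_{s\leq t}F(\Delta Z_s)$.
\end{cor}

\begin{proof}
\citet[Corollary 2.1]{KP19} prove this for the system in which the jumps smaller than $\ell(\e)$ are deleted, for any $\ell(\e)\to0$. By Corollary \ref{c:stab} we can choose $\ell(\e)\leq\e$ so small that, with probability at least $1-\e$, the deletion changes $X^\e$ on $[0,1/\e]$ by at most $\e$.
\end{proof}

\section{Proofs of preparatory results}\label{s3}

\subsection{Proof of Theorem \ref{t:det}}

1. Call a c\`adl\`ag path $v$ a \emph{$\delta$-solution} if the jumps of $k=v-\omega$ are at most $\delta$ in size, and $k_{t-}-k_s=\int_s^tb(v_r)\,\di r$ whenever $|v|>\delta$ on $(s,t)$. We prove (ii) in the stronger form where $v^n$ is a $\delta_n$-solution and $\delta_n\to0$. We work on a bounded time interval.

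If $v^n_t>1$, apply the equation from the time $\sup\{s\leq t\colon v^n_s\leq1\}$, where $\sup\emptyset=0$. Argue symmetrically if $v^n_t<-1$. The paths $\omega^n$, the values $v^n_0$ and the jumps of $v^n$ are uniformly bounded, so $|v^n_t|\leq C+C\int_0^t|v^n_s|\,\di s$. By Gronwall's lemma, $|v^n|\leq R$ for some $R$.

Fix $\delta>0$, and split the time interval into finitely many intervals $[t_i,t_{i+1})$ on which $\omega$ oscillates by less than $\delta$. For large $n$ the same holds for $\omega^n$; moreover $\delta_n\leq\delta$, and $|b_n|\leq B_\delta$ on $\{\delta\leq|v|\leq R\}$ for some constant $B_\delta$. Let $s<t$ lie in one of these intervals, and put $I=\{r\in[s,t]\colon|v^n_r|\leq\delta\}$. On $I$, the function $k^n=v^n-\omega^n$ oscillates by at most $3\delta$. Before $\inf I$ and after $\sup I$ (or throughout, if $I=\emptyset$) the equation holds. Hence
\[
|k^n_t-k^n_s|\leq B_\delta(t-s)+C\delta
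\]
with an absolute constant $C$. It follows that $\lim_{h\to0}\limsup_n\sup_{|t-s|\leq h}|k^n_t-k^n_s|=0$. By the Arzel\`a--Ascoli argument, a subsequence of $\{k^n\}$ converges uniformly to a continuous function $k$. On any interval where $k+\omega$ is bounded away from zero we can pass to the limit in the equation. So $k+\omega$ is a solution.

2. Define $v^n$ as follows. Start from $x$ and solve the equation while $|v^n|>1/n$. Whenever the path enters $[-1/n,1/n]$, including at time $0$, reset it to $2/n$. Since $\omega$ has left limits and $b$ is bounded on $[1/n,3/n]$, the resets do not accumulate. Thus $v^n$ is a $(3/n)$-solution, and $v^n_t$ is a measurable function of $(x,\omega|_{[0,t]})$.

Let $v$ be any solution with $v_0\leq x$. The difference $v^n-v$ has no downward jumps. So if $s=\inf\{t\colon v^n_t<v_t\}$ were finite, we would have $v_s=v^n_s\neq0$. Both paths would then solve the same Lipschitz equation just after $s$ and would coincide there, a contradiction. Hence $v\leq v^n$.

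By step 1, $\{v^n\}$ has limit points, and each of them is a solution from $x$ which dominates all solutions starting at or below $x$. Therefore $v^n$ converges to the largest solution $\ov v(x,\omega)$, which is measurable and monotone in $x$. If $x_n\downarrow x$, the limit of $\ov v(x_n,\omega)$ is a solution from $x$ dominating $\ov v(x,\omega)$; this gives right-continuity. Time shifts and concatenations of solutions are solutions, whence
\[
\ov v_{s+t}(x,\omega)=\ov v_t\big(\ov v_s(x,\omega),\omega_{s+\cdot}-\omega_s\big).
\]
The construction of $\un v$ is symmetric.\qed

\subsection{Resolvents of the extremal solutions}

By local uniqueness, all solutions from $x$ coincide on $[0,\tau(x)]$. We write $V$ for either extremal solution. Since $Z$ is quasi-left-continuous and $V-Z$ is continuous, $V_\tau=\lim_nV_{\tau_n}=0$ a.s.\ on $\{\tau<\infty\}$.

Let $f(x)=\tanh x$, and put
\[
\ov u(x)=\E\int_0^\infty\ex^{-t}f(\ov V_t(x))\,\di t,\qquad
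\ov m(B)=\E\int_0^\infty\ex^{-t}\,\bI(\ov V_t(0)\in B)\,\di t.
\]
Define $\un u$, $\un m$ in the same way, and set
\[
D=\ov u(0)-\un u(0)=\int f\,\di\ov m-\int f\,\di\un m\geq0,\qquad h(x)=1-\E\,\ex^{-\tau(x)}.
\]
The functions $\ov u$ and $\un u$ are non-decreasing; the first is right-continuous and the second is left-continuous. Since $f$ is strictly increasing, uniqueness holds from $x$ if and only if $\ov u(x)=\un u(x)$.

In this section $u$ is any of $\ov u,\un u$, and $m$ is any of $\ov m,\un m$. By the strong Markov property, for each stopping time $\sigma\leq\tau(x)$,
\begin{equation}\label{mart}
u(x)=\E\Big[\int_0^\sigma\ex^{-t}f(V_t(x))\,\di t+\ex^{-\sigma}u(V_\sigma(x))\Big].
\end{equation}
Taking $\sigma=\tau(x)$ we get
\begin{equation}\label{uh}
\ov u-\un u=D(1-h),\qquad |u(x)-u(0)|\leq2h(x).
\end{equation}
In particular, $D=0$ implies uniqueness from every point.

Each jump of $Z$ at a time when $V_{t-}=0$ opens an interval which lasts until the origin is reached again. These intervals are disjoint, so their total measure with respect to $\ex^{-t}\di t$ is at most $1$. The strong Markov property and the compensation formula give
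\begin{equation}\label{atom}
m(\{0\})\int h\,\di\mu\leq1.
\end{equation}

In the rest of this section we assume either $\Hreg$, or $\Hsym$ with $\mu(\bR)=\infty$. In both cases $T(r)\asymp T(-r)\to\infty$ as $r\downarrow0$.

\begin{lem}\label{l:reg}
We have $\P(V_t(x)=y)=0$ for all $x\in\bR$, $t>0$ and $y\neq0$. The function $u$ is continuous on $\bR\setminus\{0\}$. On each compact interval not containing $0$, we have $|u(x)-u(x')|\geq c|x-x'|$.
\end{lem}

\begin{proof}
We use the antichain argument of \cite{Erd45}. First let $b$ be locally Lipschitz on all of $\bR$. Then $V_t$ is a strictly increasing function of each jump of $Z$ before time $t$. Condition on $Z$ with its jumps of size greater than $\e$ removed, on the times of the $N$ removed jumps in $[0,t]$, and on one positive and one negative candidate value for each of them. What remains is $N$ independent signs, each positive with probability $p=T(\e)/\Theta(\e)\in[c,1-c]$.

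The sign vectors for which $V_t=y$ form an antichain. If $a_j$ of them have $j$ pluses, then $\sum_ja_j/\binom Nj\leq1$ by the inequality of \cite{Lub66}. So the conditional probability of $\{V_t=y\}$ is at most
\[
\max_j\binom Njp^j(1-p)^{N-j}\leq\frac{C}{\sqrt{N+1}}.
\]
Letting $\e\to0$ gives $\P(V_t=y)=0$. For general $b$, a.s.\ on $\{V_t=y\}$ we have $|V|>1/n$ on $[q,t]$ for some $n$ and some rational $q<t$. The Markov property at time $q$ reduces the claim to the case just treated.

Let $x_n\to x\neq0$. On $\{t<\tau(x)\}$ we have $V(x_n)\to V(x)$ uniformly on $[0,t]$, and $V_t(x)$ is a.s.\ a continuity point of the monotone function $u$. The Markov property at time $t$ gives $\limsup_n|u(x_n)-u(x)|\leq2\P(\tau(x)\leq t)$, which tends to $0$ with $t$.

Finally, let $x<x'$ lie in a compact interval not containing $0$. For small $t_0$, on an event of positive probability, all solutions from this interval stay in a fixed larger such interval up to time $t_0$. On this event $V_t(x')-V_t(x)\geq\ex^{-Ct_0}(x'-x)$ for $t\leq t_0$. Together with monotonicity this gives the last claim.
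\end{proof}

\subsection{The flux identity}

For finite measures $m,g$ on $\bR$ define
\begin{equation}\label{JW}
J(\di x\,\di x')=\bI(x\neq x')\,T(x'-x)\,m(\di x)\,g(\di x'),\qquad W(y)=J(x\wedge x'<y<x\vee x').
\end{equation}

\begin{lem}\label{l:flux}
Let $(m,u)$ be any of the four pairs above, and let $g=\di u$. Then
\begin{equation}\label{flux}
\begin{aligned}
W(y)&=\int_{x>y}\big(f(x)-u(y)\big)\,m(\di x)&&\text{for a.e.\ }y>0,\\
W(y)&=\int_{x<y}\big(u(y)-f(x)\big)\,m(\di x)&&\text{for a.e.\ }y<0.
\end{aligned}
\end{equation}
Moreover, $W(y)\leq2$ for all $y\in\bR$.
\end{lem}

\begin{proof}
Let $V$ be the extremal solution from $0$ which corresponds to $m$. Take a continuous $\rho\geq0$ with compact support in $(u(0+),\infty)$, and put $\phi(w)=\int(w-a)_+\rho(a)\,\di a$. Choose $\delta>0$ such that $\phi=0$ on $(-\infty,u(2\delta)]$. Let $\zeta_0=0$ and
\[
\xi_k=\inf\{t>\zeta_{k-1}\colon V_t>2\delta\},\qquad \zeta_k=\inf\{t>\xi_k\colon V_t\leq\delta\}.
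\]
Since $V$ is c\`adl\`ag, $\zeta_k\to\infty$.

On $[\xi_k,\zeta_k]$ the process $u(V)$ is c\`adl\`ag by Lemma \ref{l:reg}. By \eqref{mart}, on this interval $\di u(V_t)=(u-f)(V_t)\,\di t+\di N_t$ with a local martingale $N$. Every local martingale in the filtration of a L\'evy process without a Gaussian component is purely discontinuous \citep[Theorem III.4.34]{JS03}. Hence the It\^o formula gives, on $(\xi_k,\zeta_k]$,
\[
\di\phi(u(V_t))=\phi'(u(V_t))(u-f)(V_t)\,\di t+\phi'(u(V_{t-}))\,\di N_t+R(V_{t-},\Delta Z_t),
\]
where
\[
R(x,z)=\phi(u(x+z))-\phi(u(x))-\phi'(u(x))\big(u(x+z)-u(x)\big)\geq0.
\]
The same formula, without the martingale term, holds on $(\zeta_{k-1},\xi_k]$. Indeed, there $\phi(u(V))$ vanishes before $\xi_k$, and at $\xi_k$ it jumps by $R(V_{\xi_k-},\Delta Z_{\xi_k})$. Integrate by parts against $\ex^{-t}$, take expectations up to time $\zeta_n$, and let $n\to\infty$. This yields
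\[
\iint R(x,z)\,\mu(\di z)\,m(\di x)=\int\big[\phi(u)-\phi'(u)(u-f)\big]\,\di m.
\]
Since $\rho$ is arbitrary, for a.e.\ $a>u(0+)$ we have
\[
\iint|u(x+z)-a|\;\bI\big(a\text{ lies between }u(x)\text{ and }u(x+z)\big)\,\mu(\di z)\,m(\di x)=\int_{u>a}(f-a)\,\di m.
\]
The inverse of $u|_{(0,\infty)}$ is locally Lipschitz, so this identity holds with $a=u(y)$ for a.e.\ $y>0$.

If $x+z\neq0$, then $|u(x+z)-u(y)|$ is the $g$-measure of the open interval between $y$ and $x+z$. The set $\{x\neq0,\ x+z=0\}$ is $m\otimes\mu$-null, because $m$ has no atoms outside the origin. By Fubini's theorem, the left hand side equals $W(y)$. The case $y<0$ is symmetric. Thus $W\leq2$ a.e., and hence everywhere, since $W$ is lower semicontinuous by Fatou's lemma.
\end{proof}

As $y\downarrow0$, the quantity $J(x\wedge x'\leq0,\ x\vee x'>y)$ increases to $J(x\wedge x'\leq0<x\vee x')\leq2$, and similarly as $y\uparrow0$. Therefore, by \eqref{flux}, the limits
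\begin{equation}\label{cpm}
c_+=\esslim_{y\downarrow0}J(0<x\wedge x'<y<x\vee x'),\qquad
c_-=\esslim_{y\uparrow0}J(x\wedge x'<y<x\vee x'<0)
\end{equation}
exist. We denote them by $c_\pm(m,u)$.

Suppose that $u$ is continuous at $0$. Let $y\to0$ in the two lines of \eqref{flux} and subtract. The pairs with $xx'<0$ cancel, and we obtain the \emph{balance identity}
\begin{equation}\label{balance}
\int f\,\di m-u(0)=c_+(m,u)-c_-(m,u)+m(\{0\})\,\Gamma(u),
\end{equation}
where $\Gamma(u)=-u(0)+\int(u(z)-u(0))\,\mu(\di z)$. The last term is absent if $m(\{0\})=0$. Otherwise the integral converges absolutely by \eqref{uh} and \eqref{atom}.

\section{Proof of Theorem \ref{t:main}: arbitrary singularity}\label{s4}

\subsection{Outline}

The numbers $c_\pm$ measure the part of the flux which leaves the origin by creeping. Suppose that $D>0$ and that there are no atoms at the origin. Applying \eqref{balance} to the two mixed pairs $(\ov m,\un u)$ and $(\un m,\ov u)$, we find creeping in both directions for the measures $\ov m+\un m$ and $\di\ov u+\di\un u$. Roughly speaking, creeping to the right makes the product of their masses on $(0,r)$ large, and creeping to the left does the same on $(-r,0)$. Then one of the two mixed products is large as well. But the mixed products measure the jumps across the origin, whose total flux $W(0)$ is finite. The next lemma makes this precise.

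\subsection{Absence of two-sided creeping}

\begin{lem}\label{l:key}
Assume $\Hreg$. Let $m,g$ be finite measures with no atoms outside the origin, such that the function $W$ in \eqref{JW} is bounded and the limits \eqref{cpm} exist. Then $c_+c_-=0$. If $m$ or $g$ has an atom at the origin, then $c_+=c_-=0$.
\end{lem}

\begin{proof}
1. Applying $\Hreg$ twice, we find $r_0$ such that $\Theta(r/2)\leq CT(\pm2r)$ for $r\leq r_0$. Restricting $m$ and $g$ to $[-r_0,r_0]$ does not change $c_\pm$, so we assume that they are supported there. For distinct $x,x'\in[-r_0,r_0]$ and $s=|x|\vee|x'|$ we then have
\begin{equation}\label{TT}
T(x'-x)\geq c\,\Theta(s),\qquad\text{and}\qquad T(x'-x)\leq C\,\Theta(s)\quad\text{if }|x'-x|\geq s/2.
\end{equation}
Define the following continuous functions of $r>0$, and their analogues for $g$:
\[
m_\pm(r)=m(0<\pm x\leq r),\qquad \hat m_\pm(r)=\int_{\pm x>r}\Theta(|x|)\,m(\di x),\qquad m^*_\pm=\Psi m_\pm+\hat m_\pm.
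\]
Put
\[
P_\pm=m_\pm g^*_\pm,\qquad Q_\pm=g_\pm m^*_\pm,\qquad S=\Psi\cdot(m_+g_-+m_-g_+).
\]
By \eqref{TT},
\begin{equation}\label{upper}
m_\pm(r)\hat g_\pm(r)+g_\pm(r)\hat m_\pm(r)\leq CW(\pm r)\leq C,
\end{equation}
and
\[
\int(m_+g_-+m_-g_+)(|z|)\,\mu(\di z)=\iint_{xx'<0}\Theta(|x|\vee|x'|)\,m(\di x)\,g(\di x')\leq CW(0)<\infty.
\]
The last bound has two consequences. By Lemma \ref{l:div},
\begin{equation}\label{liminfS}
\liminf_{r\downarrow0}S(r)=0.
\end{equation}
By dominated convergence, $m_\pm\hat g_\mp$ and $g_\pm\hat m_\mp$ tend to $0$, so that
\begin{equation}\label{cross}
Y:=\max\{m_+g_-^*,\ m_-g_+^*,\ g_+m_-^*,\ g_-m_+^*\}\leq S+o(1),\qquad r\downarrow0.
\end{equation}

2. We show that
\begin{equation}\label{creep}
c_\pm\leq C\liminf_{r\downarrow0}\big(P_\pm(r)+Q_\pm(r)\big).
\end{equation}
By the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function, the set of $y\in(r/4,r/2)$ such that
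\[
\nu\big((y-t,y+t)\cap(0,r]\big)\leq C\,\nu((0,r])\Big(1\wedge\frac tr\Big)\qquad\text{for all }t>0,\ \nu\in\{m,g\},
\]
has positive Lebesgue measure. Fix such a $y$, and consider pairs $x,x'>0$ on different sides of $y$. We have $T(x'-x)\leq\mu(|z|>|x'-x|)$. If $|z|>|x'-x|$, then both $x$ and $x'$ are within distance $|z|$ of $y$. So the pairs with $x\vee x'\leq r$ have $J$-measure at most $C\Psi(r)m_+(r)g_+(r)$. By \eqref{TT}, the pairs with $x\vee x'>r$ have $J$-measure at most $C(m_+\hat g_++g_+\hat m_+)(r)$. This proves \eqref{creep} for $c_+$, and the proof for $c_-$ is the same.

3. Let $g(\{0\})>0$. Since $g(\{0\})\hat m_+(r)\leq CW(r)$, the function $\hat m_+$ is bounded; equivalently, $\int m_+(|z|)\,\mu(\di z)<\infty$. By Lemma \ref{l:div}, $\Psi m_+\to0$ along some sequence $r_n\to0$. Along this sequence
\[
P_+\leq g(\bR)\Psi m_+\to0,\qquad Q_+\leq Cg_+\to0.
\]
Hence $c_+=0$. The same argument applies to $c_-$, and to the case $m(\{0\})>0$.

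4. Suppose now that $c_+c_->0$. By \eqref{cross} and \eqref{creep} there are $a,r_1>0$ such that, on $(0,r_1]$, we have $P_\pm+Q_\pm\geq2a$, and $S\leq a/8$ implies $Y\leq a/4$. We claim that if $S\leq a/8$ on an interval $[r,R]\subset(0,r_1]$, then
\begin{equation}\label{claim}
S(r)\geq c\,S(R)>0,
\end{equation}
with $c$ independent of $r$ and $R$.

On $[r,R]$ we have $P_+P_-\leq Y^2\leq a^2/16$, and likewise $Q_+Q_-\leq a^2/16$. Hence at each point either
\begin{equation}\label{alt}
P_+,\,Q_-\geq a\qquad\text{and}\qquad P_-,\,Q_+\leq a/16,
\end{equation}
or the same holds with the signs exchanged. By continuity, one of the two alternatives holds on the whole interval, say \eqref{alt}.

Since $\Psi m_+g_+\leq Q_+$ and $\Psi m_-g_-\leq P_-$, we deduce from \eqref{alt} and \eqref{upper} that
\[
m_+\hat g_+\asymp1,\qquad g_-\hat m_-\asymp1,\qquad \Psi g_+\leq\tfrac1{15}\hat g_+,\qquad \Psi m_-\leq\tfrac1{15}\hat m_-.
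\]
Next, $m_-g_+^*\leq Y<P_+$ gives $m_-\leq m_+$, and $g_+m_-^*\leq Y<Q_-$ gives $g_+\leq g_-$. So, with $\Pi=\hat g_+\hat m_-$,
\begin{equation}\label{SPi}
S\asymp\Psi m_+g_-\asymp\Psi/\Pi\qquad\text{on }[r,R].
\end{equation}
If $s<s'$ belong to $[r,R]$ and $\Psi(s)\leq2\Psi(s')$, then
\[
\hat g_+(s)\leq\hat g_+(s')+\Psi(s)g_+(s')\leq\tfrac{17}{15}\,\hat g_+(s').
\]
The same holds for $\hat m_-$, whence $\Pi(s)\leq2\Pi(s')$. The interval $[r,R]$ splits into at most $1+\log_2(\Psi(r)/\Psi(R))$ such pieces $[s,s']$. Therefore $\Pi(r)/\Psi(r)\leq2\Pi(R)/\Psi(R)$, and \eqref{claim} follows from \eqref{SPi}.

For any $r<r_1$ with $S(r)<a/8$, apply \eqref{claim} with the largest admissible $R$. Then either $S(R)=a/8$ or $R=r_1$. Thus $S$ is bounded away from zero on $(0,r_1)$, which contradicts \eqref{liminfS}.
\end{proof}

\subsection{Completion of the proof}

If $D=0$, uniqueness holds from every point. Let $D>0$, so that uniqueness from $0$ fails. We prove (b), which by \eqref{uh} also gives uniqueness from every $x\neq0$.

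Put $m=\ov m+\un m$ and $g=\di\ov u+\di\un u$. By Lemmas \ref{l:reg} and \ref{l:flux}, these measures satisfy the conditions of Lemma \ref{l:key}. Their constants $c_\pm$ are the sums of the non-negative constants of the four pairs.

\emph{The measure $m$ has no atom at $0$.} Suppose that it has one. Then all the constants $c_\pm$ vanish, and $h$ is $\mu$-integrable by \eqref{atom}. Both half-lines have infinite $\mu$-measure, so $\inf_{x>0}h=\inf_{x<0}h=0$. By \eqref{uh} and monotonicity, $\ov u$ and $\un u$ are continuous at $0$. Now \eqref{balance} gives
\[
D=\ov m(\{0\})\Gamma(\un u),\qquad 0=\un m(\{0\})\Gamma(\un u),\qquad -D=\un m(\{0\})\Gamma(\ov u).
\]
These three equalities are incompatible with $D>0$.

\emph{Both $\ov u$ and $\un u$ jump at $0$.} By \eqref{balance}, continuity of $\un u$ at $0$ implies $c_+(\ov m,\un u)\geq D$, and continuity of $\ov u$ at $0$ implies $c_-(\un m,\ov u)\geq D$. By the first assertion of Lemma \ref{l:key}, the two functions are not both continuous, so $g(\{0\})>0$. By the second assertion $c_+=c_-=0$, so neither of them is continuous. Thus
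\begin{equation}\label{jumps}
\ov u(0-)<\ov u(0)=\ov u(0+),\qquad \un u(0-)=\un u(0)<\un u(0+).
\end{equation}

\emph{The origin is not reached.} By \eqref{uh} and \eqref{jumps}, $h\geq c$ on $\bR\setminus\{0\}$. By Lemma \ref{l:reg} and the compensation formula, a.s.\ no jump takes $V$ exactly to the origin. So for $|x|>1/n$ we have $V_{\tau_n}\neq0$ a.s.\ on $\{\tau_n<\infty\}$, and
\[
c\,\E\,\ex^{-\tau}\leq\E\big[\ex^{-\tau_n}h(V_{\tau_n})\big]=\E\,\ex^{-\tau_n}-\E\,\ex^{-\tau}\to0,\qquad n\to\infty.
\]
Hence $\tau(x)=\infty$ a.s.\ for $x\neq0$.

\emph{The extremal solutions leave the origin in opposite directions.} Let $V$ start from $0$. Since $m(\{0\})=0$, the Markov property and the previous step show that a.s.\ $V_t\neq0$ and $V_{t-}\neq0$ for all $t>0$. So $V$ changes sign only by jumps. The expected sum of $\ex^{-t}$ over the times of these jumps is at most
\[
\int T(-x)\,m(\di x)\leq\frac{2\sup W}{g(\{0\})}<\infty.
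\]
Therefore $V_t$ has a constant sign for small $t>0$. By the Markov property, $\ov u(0)=\lim_{t\downarrow0}\E\,\ov u(\ov V_t(0))$. In view of \eqref{jumps}, the initial sign of $\ov V$ is a.s.\ positive. In the same way, that of $\un V$ is a.s.\ negative. This proves (b).

Finally, let $vb(v)\leq0$ near the origin. Under (b), the continuous function $\ov V_t(0)-\un V_t(0)$ would be positive and non-increasing for small $t>0$. This is impossible, because it vanishes at $t=0$.\qed

\section{Proof of Theorem \ref{t:sym}: arbitrary symmetric noise}\label{s5}

\subsection{Outline and preliminaries}

Write $\gamma=-\beta>0$. Without $\Hreg$ we cannot use Lemma \ref{l:key}. Instead we compare the rates $r^{-1-\gamma}$ and $\Psi(r)$ at which the friction and the noise move the solution at scale $r$. If the friction dominates at all small scales, a change of variables gives a one-sided Lipschitz bound. Otherwise, we find a sequence of scales at which the noise makes the solution forget its sign.

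In this section and the next we assume that $\mu$ is supported in $[-1,1]$. The general case follows by restarting the solution at the successive jumps of size greater than $1$. Put $\rA\phi=b\phi'+L\phi$, where $b(0)=0$ and
\[
L\phi(x)=\int_0^\infty\big[\phi(x+z)+\phi(x-z)-2\phi(x)\big]\mu(\di z)
=\int_0^1\big[\phi'(x+w)-\phi'(x-w)\big]T(w)\,\di w.
\]
Let also $\chi_p(x)=|x|^p(1+x^2)^{-p/2}$.

\begin{lem}\label{l:dyn}
For an extremal solution $V$, the process $\phi(V_t)-\int_0^t\rA\phi(V_s)\,\di s$ is a martingale in each of the following cases:
\begin{itemize}
\item[(a)] $\phi\in C^2$ is constant near $0$, and $\phi',\phi''$ are bounded;
\item[(b)] $\phi'=\chi_p$ or $\phi'=\chi_p\cdot\sgn$, where $p\geq\gamma$ and $\int|z|^{1+(p\wedge1)}\mu(\di z)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\phi$ be constant on $[-2\delta,2\delta]$. Split the time axis at the successive passages of $|V|$ above $2\delta$ and below $\delta$. On the intervals where $|V|>\delta$ the It\^o formula applies. On each of the other intervals, $\phi(V)$ changes only by a final jump, which is compensated by $\int L\phi(V_s)\,\di s$. The resulting compensated Poisson integral is square integrable.

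(b) Put $\phi_n(0)=\phi(0)$ and $\phi_n'(x)=\phi'(x)\eta(nx)$, where $\eta$ is smooth, vanishes near $0$ and equals $1$ outside $[-1,1]$. The functions $\phi_n'$ are uniformly $(p\wedge1)$-H\"older, and $b\phi'$ is bounded. Hence $\phi_n\to\phi$ uniformly, and $\rA\phi_n\to\rA\phi$ boundedly and pointwise. It remains to apply (a).
\end{proof}

Let $V$ be an extremal solution from $0$, and let $\sigma\leq\infty$ be a stopping time. Put
\[
m_\sigma(B)=\E\int_0^\sigma\ex^{-t}\,\bI(V_t\in B)\,\di t,\qquad M_\sigma(r)=m_\sigma([-r,r]).
\]
For $r>0$, let $\zeta_0=0$ and $\xi_k=\inf\{t>\zeta_{k-1}\colon|V_t|\geq r\}$, and let $\zeta_k$ be the time when $V$ reaches the origin after $\xi_k$.

\begin{lem}\label{l:cycle}
For each locally bounded Borel function $w$,
\[
\Big|\E\sum_{k\colon\xi_k\leq\sigma}\ex^{-\xi_k}w(V_{\xi_k})\Big|
\leq C\Psi(r)M_\sigma(r)\sup_{|x|\leq9r}|w(x)|+\int_{|x|\leq r}\Big|\int_{|z|>8r}w(x+z)\,\mu(\di z)\Big|\,m_\sigma(\di x).
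\]
\end{lem}

\begin{proof}
Take $\eta$ as above, even and non-decreasing on $\bR_+$, and let $\phi(x)=\eta(x/r)$. Then $\rA\phi\leq L\phi\leq C\Psi(r)$. Applying Lemma \ref{l:dyn} with the discount factor $\ex^{-t}$ on the intervals $[\zeta_{k-1}\wedge\sigma,\xi_k\wedge\sigma]$, we get
\[
\E\sum_{k\colon\xi_k\leq\sigma}\ex^{-\xi_k}\leq C\Psi(r)M_\sigma(r).
\]
This bounds the terms with $|\Delta Z_{\xi_k}|\leq8r$. Any larger jump during $(\zeta_{k-1},\xi_k]$ terminates this interval, so the remaining terms are estimated by the compensation formula.
\end{proof}

\subsection{Dominating friction: $r^{1+\gamma}\Psi(r)\to0$}

Take $p=\gamma+1/2$, $\chi=\chi_p$ and $\phi'=\chi$. Since $\Theta(r)=o(r^{-1-\gamma})$, Lemma \ref{l:dyn}(b) applies. The function $\rA\phi$ is continuous, and $(\rA\phi)'=L\chi+(b\chi)'$ outside the origin. Splitting the jumps at $|x|/2$ and summing over dyadic scales, we obtain
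\[
L\chi(x)\leq C|x|^p\,\Psi(|x|)+C\int_{|z|>|x|/2}|z|^p\mu(\di z)=o(|x|^{-1/2}),\qquad x\to0.
\]
On the other hand, $(b\chi)'(x)\sim-\frac\kappa2|x|^{-1/2}$. So $(\rA\phi)'\leq0$ in a punctured neighbourhood of the origin. Outside this neighbourhood, $(\rA\phi)'$ is bounded and $\chi\geq c$. Therefore
\[
\rA\phi(y)-\rA\phi(x)\leq C\big(\phi(y)-\phi(x)\big),\qquad x\leq y.
\]
By Lemma \ref{l:dyn} and Gronwall's lemma, $\E[\phi(\ov V_t(0))-\phi(\un V_t(0))]=0$ for all $t$. Since $\phi$ is strictly increasing, $D=0$.

\subsection{Non-dominating friction: $\limsup_{r\downarrow0}r^{1+\gamma}\Psi(r)>0$}

Now $\gamma<1$ and $\mu(\bR)=\infty$, so all the results of Section \ref{s3} are available. By symmetry, $\un u(x)=-\ov u(-x)$. Hence $u=(\ov u+\un u)/2$ is odd and non-decreasing, and it satisfies \eqref{mart} with $u(0)=0$. Take $V=\ov V(0)$, $m=\ov m$ and $M=M_\infty$. Since $D=2\int f\,\di m$, we have to show that this integral vanishes.

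Put
\[
U(r)=\int_{z>r}u(z-r)\,\mu(\di z),\qquad r\geq0.
\]
Let $g=\di u$. For $z>x>0$ we have $u(z-x)\leq g((x-z,0])$, and there is a symmetric bound for $x<0$. So the boundedness of $W$ gives $\int_{x\neq0}U(|x|)\,m(\di x)<\infty$. The point $x=0$ is covered by \eqref{uh} and \eqref{atom}. Thus
\begin{equation}\label{Uint}
\int_0^\infty u(z/2)M(z/2)\,\mu(\di z)\leq\int U(|x|)\,m(\di x)<\infty.
\end{equation}
Apply Lemma \ref{l:div} with $\psi(r)=r^{-1-\gamma}$, and divide the resulting sequence by $18$. Since $\Psi(r)\asymp\Psi(18r)$, we get $r_n\to0$ and a constant $C_1$ such that
\begin{equation}\label{good}
\Psi(r_n)M(r_n)u(9r_n)\to0,\qquad \kappa r_n^{-\gamma}\leq C_1r_n\Psi(r_n).
\end{equation}
The second relation yields a Harnack-type estimate, proved in Appendix \ref{ApB}:
\begin{equation}\label{harnack}
\int_{z>8r}u(z+r)\,\mu(\di z)\leq CU(r),\qquad r=r_n\leq 1.
\end{equation}

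On the intervals $[\zeta_{k-1},\xi_k)$ we have $|f(V)|\leq r$, and on the intervals $[\xi_k,\zeta_k]$ we can use \eqref{mart}. This gives
\[
\Big|\int f\,\di m\Big|\leq r+\Big|\E\sum_k\ex^{-\xi_k}u(V_{\xi_k})\Big|.
\]
For $|x|\leq r=r_n$, by symmetry,
\[
\Big|\int_{|z|>8r}u(x+z)\,\mu(\di z)\Big|=\int_{z>8r}\big[u(z+|x|)-u(z-|x|)\big]\mu(\di z).
\]
This vanishes for $x=0$, and by \eqref{harnack} it is at most $CU(r)\leq CU(|x|)$. By Lemma \ref{l:cycle},
\[
\Big|\int f\,\di m\Big|\leq r_n+C\Psi(r_n)M(r_n)u(9r_n)+C\int_{0<|x|\leq r_n}U(|x|)\,m(\di x).
\]
The right hand side tends to $0$ by \eqref{Uint} and \eqref{good}. Hence $D=0$.\qed

\section{Proof of Theorem \ref{t:phase}: behaviour at the origin}\label{s6}

\subsection{Sticking}

Let $\int|z|^{1+\gamma}\mu(\di z)=\infty$, so that $\gamma<1$. Put $\psi(r)=r^{-1-\gamma}$. Let $0<|x|=r\leq1$ and $t=\theta/(\Psi(r)+\psi(r))$, where $\theta$ is a small constant. Separating the jumps larger than $r$ and using Doob's inequality, we get
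\[
\P\Big(\sup_{s\leq t}|Z_s|>r/4\Big)\leq Ct\Psi(r)\leq1/2.
\]
During time $t$, and as long as $|V|\geq r/2$, the friction moves $V$ by less than $r/4$. Hence $\P(\tau(x)>t)\geq1/2$, and $h(x)\geq c/(\Psi+\psi)(|x|)$.

Suppose that $\ov m(\{0\})>0$. Then $1/(\Psi+\psi)(|z|)$ is $\mu$-integrable by \eqref{atom}. There is no sequence along which both $\Psi/(\Psi+\psi)\to0$ and $\psi=O(\Psi)$, so Lemma \ref{l:div} forces $\Psi=o(\psi)$. But then $1/\psi(|z|)$ is $\mu$-integrable, a contradiction. So the solution from $0$ spends zero time at the origin. By the strong Markov property at $\tau$, the same holds for every $v_0$.

Now let the integral be finite, and let $v_0=0$. Take $\phi(0)=0$ and $\phi'=\chi_\gamma\cdot\sgn$. Given $\e>0$, delete the jumps of $Z$ above a level so small that $|L\phi|\leq\e$ for the remaining noise. This affects the solution on $[0,t]$ with probability $O(t)$. Since $\phi\geq0$, Lemma \ref{l:dyn}(b) gives for the new solution
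\[
\kappa\,\E\int_0^t(1+V_s^2)^{-\gamma/2}\,\bI(V_s\neq0)\,\di s\leq\e t.
\]
As $V_s\to0$ for $s\to0$ and $\e$ is arbitrary, (i) follows.

\subsection{Classical solutions}

Let $\rho_\e$ be a smooth even probability density supported in $\{\e/2\leq|x|\leq\e\}$, and let $\phi_\e=|\cdot|*\rho_\e$. Lemma \ref{l:dyn}(a) applies to $\phi_\e$; in particular $\E|V_t|<\infty$. We have
\[
\phi_\e'(x)=\sgn x\int_{|s|<|x|}\rho_\e(s)\,\di s,\qquad L\phi_\e=K(|\cdot|)*\rho_\e.
\]
Since $K$ is convex and non-increasing,
\[
K(|x|)\,|\phi_\e'(x)|\leq L\phi_\e(x)\leq K(0),\qquad x\neq0.
\]

(ii) Under the first condition, $\rA\phi_\e\leq K(0)-|b\phi_\e'|$. Under the second one, $\rA\phi_\e\geq c|b\phi_\e'|-C$. In both cases, Lemma \ref{l:dyn} and Fatou's lemma give $\E\int_0^t|b(V_s)|\,\di s<\infty$. Hence
\[
\Lambda_t=V_t-v_0-Z_t-\int_0^tb(V_s)\,\di s
\]
is a continuous integrable additive functional. For $v_0=0$ we have $\E\Lambda_t=0$, by uniqueness and symmetry. Since $\Lambda=0$ on $[0,\tau]$, the strong Markov property extends this to all $v_0$. By the Markov property, $\Lambda$ is a martingale. It is both continuous and purely discontinuous, so it vanishes.

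(iii) Let $K(r)\leq\kappa r^\beta$ for $r\leq r_1$. Fix $t\in(0,1]$ and put
\[
\sigma_0=\inf\Big\{s\colon|V_s|\geq r_1\ \text{ or }\ \int_0^s|b(V_q)|\,\di q>1\Big\},\qquad \sigma=\sigma_0\wedge t.
\]
By Lemma \ref{l:dyn}, $\E\int_0^\sigma L\phi_\e(V_s)\,\di s\leq\E\,\phi_\e(V_\sigma)+1\leq C$. By Fatou's lemma,
\begin{equation}\label{Kint}
\int\frac{|z|}2M_\sigma\Big(\frac{|z|}2\Big)\mu(\di z)\leq\int K(|x|)\,m_\sigma(\di x)<\infty.
\end{equation}
In particular $m_\sigma(\{0\})=0$, because $K(0)=\infty$.

As $\e\to0$, $\rA\phi_\e(x)\to K(|x|)-\kappa|x|^\beta\leq0$ uniformly on each set $\{1/n\leq|x|\leq r_1\}$. Stopping when $|V|\leq1/n$ and letting $n\to\infty$, we see that $\ex^{-s}|V_s|$ is a supermartingale on each interval $[\xi_k\wedge\sigma,\zeta_k\wedge\sigma]$. Hence, by Lemma \ref{l:cycle},
\[
\E\,\ex^{-\sigma}|V_\sigma|\leq r+\E\sum_{k\colon\xi_k\leq\sigma}\ex^{-\xi_k}|V_{\xi_k}|
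\leq r+Cr\Psi(r)M_\sigma(r)+C\int_{|x|\leq r}K(|x|)\,m_\sigma(\di x).
\]
By \eqref{Kint} and Lemma \ref{l:div}, the right hand side tends to $0$ along a sequence $r_n\to0$. Thus $V_{\sigma_0\wedge t}=0$ a.s.\ for each $t\leq1$. Together with $m_\sigma(\{0\})=0$, this gives $\sigma_0=0$ a.s. Therefore $\int_0^s|b(V_q)|\,\di q>1$ for all $s>0$, which is possible only if all these integrals are infinite.\qed

\appendix

\section{An auxiliary lemma on L\'evy measures}

\begin{lem}\label{l:div}
Let $\mu(\bR)=\infty$, and let $G\geq0$ be a Borel function with $\int_{|z|\leq1}G(|z|)\,\mu(\di z)<\infty$. Then $\liminf_{r\downarrow0}G(r)\Psi(r)=0$.

More generally, let $\psi>0$ be non-increasing, let $r^2\psi(r)$ be non-decreasing, and let $\limsup_{r\downarrow0}\Psi(r)/\psi(r)>0$. Then there are $r_n\to0$ such that $G(r_n)\Psi(r_n)\to0$ and $\psi(r_n)\leq C\Psi(r_n)$.
\end{lem}

\begin{proof}
The first claim is the case $\psi=1$. Multiplying $\psi$ by a constant, we may assume that $\Psi>8\psi$ along a sequence tending to $0$. Let $B=\{r\colon\Psi(r)\geq\psi(r)\}$. If the claim fails, then $G\Psi\geq c$ on $B$ near $0$. So for some $\delta>0$,
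\[
\int_{|z|\in B\cap(0,\delta]}\frac{\mu(\di z)}{\Psi(|z|)}\leq\frac12.
\]
By the monotonicity of $\Psi(r)$ and $r^2\Psi(r)$, we have $1\wedge(z^2/r^2)\leq\Psi(r)/\Psi(|z|)$. Hence the jumps with $|z|\in B\cap(0,\delta]$ contribute at most $\Psi(r)/2$ to $\Psi(r)$. For $s\notin B$,
\[
\int_{|z|\leq s}\frac{z^2}{r^2}\,\mu(\di z)\leq\frac{s^2\Psi(s)}{r^2}\leq\psi(r)\quad\text{if }s\leq r,
\qquad
\mu(|z|\geq s)\leq\Psi(s)\leq\psi(r)\quad\text{if }s\geq r.
\]
So the jumps with $|z|\notin B$ contribute at most $2\psi(r)$. Altogether $\Psi(r)\leq2\Theta(\delta)+4\psi(r)$ for all $r$. Along the sequence chosen above this gives $\Psi\leq4\Theta(\delta)$, which contradicts $\mu(\bR)=\infty$.
\end{proof}

\section{Proof of \eqref{harnack}}\label{ApB}

Let $r\leq1$ and $\kappa r^{-\gamma}\leq C_1r\Psi(r)$. If $z>8r$ satisfies $\Theta(z+2r)\geq\Psi(r)/2$, then
\[
U(r)\geq u(z+r)\,T(z+2r)\geq u(z+r)\Psi(r)/4.
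\]
Since $T(8r)\leq\Psi(r)/2$, such $z$ contribute at most $2U(r)$ to the left hand side of \eqref{harnack}. It remains to show that $u(z+r)\leq Cu(z-r)$ whenever $z>8r$ and $\Theta(R)<\Psi(r)/2$, where $R=z+2r$.

For a small $\theta\in(0,1)$ put $t_0=\theta/\Psi(r)\leq C$ and $d=C_1\theta r\leq r/2$. Let $Z'$ be $Z$ without its jumps of size greater than $R$. Its characteristic exponent $q(\lambda)=\int_{|y|\leq R}(1-\cos\lambda y)\,\mu(\di y)$ satisfies $t_0q(\lambda)\leq2$ for $0\leq\lambda\leq1/r$. Since $1-y^{-1}\sin y\asymp1\wedge y^2$,
\[
\E\big[1\wedge(Z'_{t_0}/r)^2\big]\geq c\,r\int_0^{1/r}\big(1-\ex^{-t_0q(\lambda)}\big)\di\lambda\geq c\,t_0\big(\Psi(r)-\Theta(R)\big)\geq c_0\theta
\]
with an absolute constant $c_0$. Fix $\theta$ so small that $(2C_1\theta)^2\leq c_0\theta/2$. Then $\P(|Z'_{t_0}|\geq2d)\geq c_0\theta/2$.

Independently of $Z'$, with probability at least $\ex^{-\theta}$ the process $Z$ has no jumps of size greater than $R$ before $t_0$. Therefore, for $\sigma=t_0\wedge\inf\{t\colon|Z_t|>r\}$,
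\begin{equation}\label{move}
\P(2d\leq|Z_\sigma|\leq R+r)\geq c.
\end{equation}

Let $w\in[z-r,z+r]$. Before time $\sigma$, the solution from $w$ stays above $r$, and the friction moves it by at most $\kappa r^{-\gamma}t_0\leq d$. By \eqref{mart}, the monotonicity of $u$ and the symmetry of $Z$,
\[
u(w)\geq\E\,\ex^{-\sigma}u(w-d+Z_\sigma)=\tfrac12\,\E\,\ex^{-\sigma}\big[u(w-d+|Z_\sigma|)+u(w-d-|Z_\sigma|)\big].
\]
The expression in brackets is non-negative, because $u$ is odd and non-decreasing. On the event in \eqref{move} we have $w-d-|Z_\sigma|\geq-5r\geq-w$, so there this expression is at least $u(w+d)-u(w)$. Hence $u(w+d)\leq Cu(w)$. Starting from $w=z-r$ and iterating $\lceil2/(C_1\theta)\rceil$ times, we get $u(z+r)\leq Cu(z-r)$.\qed

\end{document}
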